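\documentclass{elsarticle}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\X}{\mathfrak X}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathrm Q}
\newcommand{\GF}{\mathrm{GF}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\udot}{{}^{\textstyle .}}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}

\begin{frontmatter}

\title{An elementary classification of the locally finite groups whose non-cyclic subgroups are self-centralizing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We reprove the classification of the locally finite groups whose non-cyclic subgroups contain their centralizers. The proof uses only textbook results, and needs neither the odd order theorem nor any classification of simple groups by their Sylow $2$-subgroups.
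\end{abstract}

\end{frontmatter}

\section{Introduction}

Call a subgroup $H$ of a group $G$ \emph{self-centralizing} when $C_G(H)\le H$, and write $\X$ for the class of groups all of whose non-cyclic subgroups have this property. Its members are called $\X$-groups. Delizia, Jezernik, Moravec and Nicotera \cite{DJMN} described the nilpotent, the supersoluble and the finite simple $\X$-groups. Together with Parker they then classified all locally finite $\X$-groups \cite{DJMNP}.

That proof rests on deep theorems. The simple groups are extracted from the classifications of Gorenstein and Walter \cite{GW} and of Alperin, Brauer and Gorenstein \cite{ABG}, both of which depend on the odd order theorem, and from the Brauer--Suzuki theorem. The proof also invokes Zassenhaus's theorem on insoluble Frobenius complements, Dickson's list of subgroups of $\PSL_2(q)$ and, for infinite groups, a theorem of \v Sunkov.

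Here we prove the classification (Theorems~\ref{t:finite} and~\ref{t:infinite}) without any of these results, and without quoting anything from \cite{DJMN,DJMNP}. The main point is that the defining property is very restrictive when applied to a dihedral subgroup. In a finite $\X$-group either the centralizers of involutions are $2$-groups, or there is a single involution, or the centralizer of an involution is a Frobenius complement (Lemma~\ref{l:inv}). This brings every quasisimple $\X$-group, modulo its centre, into one configuration, which we identify by a short character calculation (Proposition~\ref{p:psl}). The complements acting on a group of order $p^2$ are then read off by induction, and the infinite groups are obtained from the finite list.

Proposition~\ref{p:psl} is a special case of the theorem of Brauer, Suzuki and Wall \cite{BSW}; see also Bender \cite{Ben}. We prove it in full, but the method of inducing characters and counting pairs of involutions is theirs. Its last step is the classical argument of Frobenius and Zassenhaus \cite{Zas}, in a form close to Monsky's \cite{Mon}. From \cite{DJMNP} we keep the case division by the generalized Fitting subgroup, the coprime argument of Lemma~\ref{l:basic}(ii), the use of the Baer--Suzuki theorem, the exclusion of $p^2{:}\SL_2(p)$, and the treatment of outer automorphisms and of extensions of Pr\"ufer groups.

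Our notation is that of \cite{DJMNP}. Quaternion groups include the generalized ones, the four-group counts as dihedral, and $p\times p$ is the elementary abelian group of order $p^2$. We write $\SL_2(3)\udot2$ for the binary octahedral group and $\Mat(10)$ for the Mathieu group of degree $10$. The generalized Fitting subgroup $F^*(G)$ of a finite group is the central product of the Fitting subgroup and the components, and it is self-centralizing \cite[Section 31]{Asc}. Besides Sylow theory, coprime action and basic character theory, we use the following facts about finite groups.
\begin{enumerate}
\item[(A)] A $p$-group with no non-cyclic abelian normal subgroup is cyclic, dihedral, semidihedral or quaternion \cite[5.4.10]{Gor}. The automorphism groups of the last three kinds are $2$-groups, except for the four-group and $\Q_8$.
\item[(B)] If $N_G(R)/C_G(R)$ is a $p$-group for all $p$-subgroups $R$, then $G$ has a normal $p$-complement \cite[7.4.5]{Gor}.
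\item[(C)] If $1<H<G$ and $H\cap H^g=1$ for all $g\notin H$, then $H$ has a normal complement, so that $G$ is a Frobenius group \cite[4.5.1]{Gor}.
\item[(D)] If $S$ is a Sylow subgroup of $G$, then $S\cap G'$ is generated by the elements $x^{-1}x^g$ with $x,x^g\in S$ \cite[7.3.4]{Gor}.
\item[(E)] An involution that generates a $2$-group with each of its conjugates lies in $O_2(G)$ \cite[3.8.2]{Gor}.
\item[(F)] If all Sylow subgroups of $G$ are cyclic, then $G=G'\rtimes D$ with $G'$ and $D$ cyclic of coprime orders \cite[10.1.10]{Rob}.
\item[(G)] If $\chi$ is an irreducible character and the prime $p$ does not divide $|G|/\chi(1)$, then $\chi$ vanishes on elements of order divisible by $p$ \cite[8.17]{Isa}.
\item[(H)] For a prime $p\ge5$, both $\PSL_2(p)$ and $\SL_2(p)$ have automorphism group $\PGL_2(p)$, and $\SL_2(p)$ is the only perfect double cover of $\PSL_2(p)$. The outer automorphism group of $\PSL_2(9)\cong\Alt(6)$ is a four-group, whose subgroups of order $2$ give $\Sym(6)$, $\PGL_2(9)$ and $\Mat(10)$. See \cite{Atlas} and \cite[V.25.7]{Hup}. We also use the familiar centralizers and normalizers of cyclic subgroups in these groups.
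\end{enumerate}

\section{Finite $\X$-groups}

The aim of this section is the following theorem, whose cases are numbered as in \cite[Theorem 2.1]{DJMNP}.

\begin{theorem}\label{t:finite}
Let $G$ be a finite group and $F=F^*(G)$. Then $G$ is an $\X$-group if and only if it occurs in the following list, where $p$ and $q$ denote primes.
\begin{enumerate}
\item[$(1)$] $G$ is nilpotent, and it is
 \begin{enumerate}
 \item[$(1.1)$] cyclic;
 \item[$(1.2)$] isomorphic to $p\times p$;
 \item[$(1.3)$] extraspecial of odd order $p^3$; or
 \item[$(1.4)$] a dihedral, semidihedral or quaternion $2$-group.
 \end{enumerate}
\item[$(2)$] $G$ is supersoluble and not nilpotent, its Sylow subgroup $P$ for the largest prime divisor $p$ of $|G|$ is normal, and one of the following holds.
 \begin{enumerate}
 \item[$(2.1)$] $P$ is cyclic, $G=C\rtimes D$ with $C$ cyclic, and
  \begin{enumerate}
  \item[$(2.1.1)$] $D$ is cyclic and $G$ is a Frobenius group with kernel $C$;
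  \item[$(2.1.2)$] $|C|$ is odd, $D$ is quaternion, $D_0=C_D(C)$ is cyclic of index $2$ in $D$, and $G/D_0$ is dihedral; or
  \item[$(2.1.3)$] $D$ is a cyclic Sylow $q$-subgroup for the least prime divisor $q$ of $|G|$, $1<Z(G)<D$, and $G/Z(G)$ is a Frobenius group with complement $D/Z(G)$.
  \end{enumerate}
 \item[$(2.2)$] $P$ is extraspecial of order $p^3$, and $G$ is a Frobenius group with kernel $P$ and a cyclic complement of odd order dividing $p-1$.
 \item[$(2.3)$] $P\cong p\times p$, and $G$ is a Frobenius group with kernel $P$ and a cyclic complement of order dividing $p-1$.
 \end{enumerate}
\item[$(3)$] $G$ is not supersoluble, $F$ is nilpotent, and one of the following holds.
 \begin{enumerate}
 \item[$(3.1)$] $F\cong p\times p$ is a minimal normal subgroup, and
  \begin{enumerate}
  \item[$(3.1.1)$] $p=2$ and $G$ is $\Alt(4)$ or $\Sym(4)$; or
  \item[$(3.1.2)$] $p$ is odd and $G$ is a Frobenius group with kernel $F$, whose complement $G_0$ is one of these $\X$-groups:
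   \begin{itemize}
   \item[$(3.1.2.1)$] cyclic, of order dividing $p^2-1$ but not $p-1$;
   \item[$(3.1.2.2)$] quaternion;
   \item[$(3.1.2.3)$] of type $(2.1.2)$, with $|C|$ dividing whichever of $p\pm1$ is a multiple of $4$;
   \item[$(3.1.2.4)$] of type $(2.1.3)$, with $q=2$, $|D:C_D(C)|=2$ and $|C|$ dividing $p-1$ or $p+1$;
   \item[$(3.1.2.5)$] $\SL_2(3)$;
   \item[$(3.1.2.6)$] $\SL_2(3)\udot2$, with $p\equiv\pm1\pmod 8$;
   \item[$(3.1.2.7)$] $\SL_2(5)$, with $60$ dividing $p^2-1$.
   \end{itemize}
  \end{enumerate}
 \item[$(3.2)$] $F$ is extraspecial of order $p^3$, and
  \begin{enumerate}
  \item[$(3.2.1)$] $G$ is $\SL_2(3)$ or $\SL_2(3)\udot2$; or
  \item[$(3.2.2)$] $F$ has odd exponent $p$, $G=F\rtimes K$ where $K$ is cyclic of odd order dividing $p+1$ and centralizes $Z(F)$, and $G/Z(F)$ is a Frobenius group with kernel $F/Z(F)$.
  \end{enumerate}
 \end{enumerate}
\item[$(4)$] $F$ is not nilpotent, and
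 \begin{enumerate}
 \item[$(4.1)$] $F\cong\SL_2(p)$ for a Fermat prime $p$, $|G:F|\le2$, and the Sylow $2$-subgroups of $G$ are quaternion; or
 \item[$(4.2)$] $G$ is $\PSL_2(9)$, $\Mat(10)$, or $\PSL_2(p)$ for a Fermat or Mersenne prime $p$.
 \end{enumerate}
\end{enumerate}
\end{theorem}

Case (2.3) is missing from the statement in the arXiv version of \cite{DJMNP}. It is needed, as the subgroup $3^2{:}2$ of $\Alt(6)$ shows, and it does appear in \cite[Theorem 3.2]{DJMN}. Otherwise the two lists agree. Note also that the quaternion groups and the groups in (2.1.2) together form the \emph{dicyclic} groups $\gen{a,b\mid a^{2n}=1,\ b^2=a^n,\ a^b=a^{-1}}$, $n\ge2$.

Clearly $\X$ is closed under taking subgroups. We mostly use the definition in this form: in an $\X$-group, a subgroup centralized by an element outside it is cyclic. For the sufficiency of the list we use a variant of the criteria in \cite[Lemma 2.1]{DJMN} and \cite[Lemma 2.2]{DJMNP}.

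\begin{lemma}\label{l:crit}
A group $G$, finite or not, is an $\X$-group if every non-cyclic subgroup contains $Z(G)$ and $C_G(x)$ is an $\X$-group for every $x\notin Z(G)$.
\end{lemma}

\begin{proof}
Let $x$ centralize a non-cyclic subgroup $H$. Then $x\in H$, either because $x$ is central or because $H$ lies in the $\X$-group $C_G(x)$.
\end{proof}

\begin{lemma}\label{l:examples}
The groups listed in Theorem~\ref{t:finite} are $\X$-groups.
\end{lemma}

\begin{proof}
Cases (1.1) and (1.2) are obvious. In the others we apply Lemma~\ref{l:crit}, with $Z=Z(G)$. In (1.3) all proper subgroups are $\X$-groups, and those of order $p^2$ contain $Z$. A non-abelian group in (1.4) or (2.1.2) has a cyclic subgroup $A$ of index $2$, whose involution generates $Z$ and lies in every non-cyclic subgroup. The centralizer of a non-central element is $A$ or has order $4$.

In (4.2) the centralizer of a non-trivial element is cyclic, $3\times3$, or a dihedral or semidihedral $2$-group. The groups in (3.1.1) are subgroups of $\Alt(6)$. In a Frobenius group the centralizer of a non-trivial element lies in the kernel or in a complement, which settles (2.1.1), (2.2), (2.3) and (3.1.2).

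In (2.1.3) and (3.2.2) the quotient $G/Z$ is a Frobenius group. So the centralizer of a non-central element lies in a conjugate of $C\times Z$ or $D$, respectively of $F$ or $Z\times K$, and these are $\X$-groups. In (2.1.3) a non-cyclic subgroup has a $q$-element outside $Z$, and so contains $Z$. In (3.2.2) a subgroup $H$ not containing $Z$ has $|H\cap F|\le p$. Its $p'$-elements centralize $H\cap F$, as $|K|$ is prime to $p-1$. Hence $H\cap F$ is $1$ or $H$, and $H$ is cyclic.

In (3.2.1) and (4.1), $Z$ is generated by the only involution of $G$, and $G/Z\le\PGL_2(p)$ for a Fermat prime $p\ge3$. Let $x\notin Z$. The centralizer of $xZ$ in $\PGL_2(p)$ is cyclic, unless $x$ has order $4$, when it is dihedral. In the latter case $C_G(x)$ has cyclic Sylow $2$-subgroups, so $C_G(x)/Z$ contains $xZ$ but no four-group. Thus $C_G(x)/Z$ is always cyclic, and hence so is $C_G(x)$. Finally, for odd primes $r$, each non-trivial $r$-subgroup $R$ of $\PGL_2(p)$ is cyclic and $|N(R):C(R)|$ is $2$ or $p-1$, a power of $2$. By (B), subgroups of odd order are nilpotent, and hence cyclic. So every non-cyclic subgroup of $G$ contains $Z$.
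\end{proof}

We turn to necessity, beginning with two lemmas on which everything else depends.

\begin{lemma}\label{l:basic}
Let $G$ be a finite $\X$-group.
\begin{enumerate}
\item[(i)] If $G$ is nilpotent, then it is listed in $(1)$.
\item[(ii)] If $x$ normalizes an abelian subgroup $A$ and has order prime to $|A|$, then $C_A(x)$ is $A$ or $1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $G$ be non-cyclic. It has a non-cyclic Sylow $p$-subgroup, which is self-centralizing and so equals $G$. By (A) we may assume that $G$ has a non-cyclic abelian normal subgroup $V$. This contains a self-centralizing subgroup $p\times p$, so $V\cong p\times p$ and $G/V$ embeds in $\GL_2(p)$. Hence $G=V$ or $G$ is non-abelian of order $p^3$.

(ii) We have $A=C_A(x)\times B$ with $B=[A,x]$. If $B\ne1$, then $B\gen x$ is non-abelian, so it contains $C_A(x)$. As it meets $A$ in $B$, we get $C_A(x)=1$.
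\end{proof}

\begin{lemma}\label{l:inv}
Let $t$ be an involution in a finite $\X$-group $G$, and let $C=C_G(t)$.
\begin{enumerate}
\item[(i)] If $G$ contains a four-group, then $C$ is a $2$-group.
\item[(ii)] Otherwise $t$ is the only involution of $G$, or $G$ is a Frobenius group with complement $C$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The Sylow $2$-subgroups are dihedral or semidihedral, so $t$ lies in a four-group. A dihedral subgroup of $C$ of order $2r$, with $r$ an odd prime, would have $t$ in its centre, which is absurd. So any two involutions of $C$ generate a $2$-group, and by (E) they all lie in $O_2(C)$. Thus $O_2(C)$ is dihedral or semidihedral, and has no non-trivial automorphism of odd order fixing $t$. An element of odd order in $C$ therefore centralizes $O_2(C)$, so lies in it, and is trivial.

(ii) If $u\ne t$ is an involution, then $\gen{t,u}$ is dihedral of twice odd order. It is self-centralizing with trivial centre, so $C\cap C_G(u)=1$. In particular $C\ne G$. Taking $u=t^g$ for $g\notin C$, we may apply (C).
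\end{proof}

From now on $G$ is a non-nilpotent finite $\X$-group and $F=F^*(G)$. By induction, we assume that all $\X$-groups of smaller order are listed in Theorem~\ref{t:finite}.

\begin{lemma}\label{l:cyclic}
If $F$ is cyclic, then $(2.1)$ holds.
\end{lemma}

\begin{proof}
The quotient $G/F\le\Aut(F)$ is abelian, so $G$ is supersoluble. Suppose that $G$ has a subgroup $V\cong p\times p$. Then $F$ is not a $p$-group, since otherwise it would be a Sylow subgroup. Let $R\le F$ have prime order different from $p$. As $\Aut(R)$ is cyclic, $V=\gen{a,b}$ where $a$ centralizes $R$. Then $a$ centralizes $R\gen b$ and lies outside it, so $R\gen b$ is cyclic and $R$ centralizes $V$, a contradiction. Hence every Sylow subgroup is cyclic or quaternion.

Suppose that all are cyclic, and write $G=C\rtimes D$ with $C=G'$ as in (F). By Lemma~\ref{l:basic}(ii), $Z=Z(G)$ equals $C_D(C)$ and $G/Z$ is a Frobenius group. If $Z=1$, we have (2.1.1). Let $Z\ne1$. Whenever a Sylow $q$-subgroup $D_q$ of $D$ is not central, $CD_q$ is non-abelian and contains $Z$, so $Z$ is a $q$-group. Therefore $D$ is a $q$-group. As $q$ divides $r-1$ for each prime divisor $r$ of $|C|$, we have (2.1.3).

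Otherwise $G=C\rtimes D$ with $D$ quaternion and $C\ne1$ of odd order, since supersoluble groups have normal $2$-complements. The involution of $D$ lies in $D'\le F$, so it is central, and hence $C$ is cyclic. Also $D_0=C_D(C)$ is cyclic, being centralized by $C$. By Lemma~\ref{l:basic}(ii), $D/D_0$ acts faithfully on each subgroup of prime order in $C$, so it is cyclic. It thus has order $2$ and inverts $C$, which is (2.1.2).
\end{proof}

\begin{lemma}\label{l:two}
If $F$ is a non-cyclic $2$-group, then $(3.1.1)$ or $(3.2.1)$ holds.
\end{lemma}

\begin{proof}
As $G/Z(F)\le\Aut(F)$ is not a $2$-group, $F$ is a four-group or $\Q_8$. In the first case the normalizer of a Sylow $3$-subgroup complements $F$, by the Frattini argument, and $G$ is $\Alt(4)$ or $\Sym(4)$.

In the second case $G/Z(F)$ is $\Alt(4)$ or $\Sym(4)$, with presentation $\gen{a,b\mid a^n=b^3=(ab)^2=1}$ for $n=3$ or $4$. By Lemma~\ref{l:inv}(i), the central involution $z$ is the only involution of $G$. So we can lift $a$ and $b$ to elements satisfying $a^n=b^3=(ab)^2=z$. With $z^2=1$ these relations present $G$, which is therefore $\SL_2(3)$ or $\SL_2(3)\udot2$.
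\end{proof}

For the next two lemmas, let $c\in\GL_2(p)$ be non-scalar of order $n$ prime to $p$. It has two eigenlines over $\GF(p^2)$, and the normalizer of $\gen c$ permutes them. Hence
\begin{equation}\label{e:aut}
|N(\gen c):C(c)|\le2.
\end{equation}
If $\det c=1$, then $n$ divides $p-1$ or $p+1$, according as the eigenvalues lie in $\GF(p)$ or not. Comparing eigenvalues shows that $\det c=1$ whenever $n>2$ and $c$ is conjugate to $c^{-1}$.

\begin{lemma}\label{l:extra}
If $F$ is extraspecial of odd order $p^3$, then $(2.2)$ or $(3.2.2)$ holds.
\end{lemma}

\begin{proof}
By Lemma~\ref{l:basic}(i), $F$ is a Sylow subgroup, so it has a complement $K$. Put $Z=Z(F)$. Then $K$ acts faithfully on $F/Z$ as a subgroup of $\GL_2(p)$, and it acts on $Z$ by the determinant.

Suppose that $1\ne x\in K$ normalizes a subgroup $A$ with $Z<A<F$. If $x$ centralized $A$, it would have eigenvalue $1$ and determinant $1$, and so be trivial. Thus $C_A(x)=1$ by Lemma~\ref{l:basic}(ii). It follows that no non-trivial element of $K$ has eigenvalue $1$, and that none of determinant $1$ has an eigenvalue in $\GF(p)$. So $G/Z$ is a Frobenius group, and $|K|$ is odd because an involution would act as $-1$.

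If $C_K(Z)=1$, then $K$ embeds in $\Aut(Z)$ and (2.2) holds. Otherwise $C_K(Z)$, being centralized by $Z$, is a cyclic group $\gen c\ne1$. Its order divides $p+1$, and $K$ centralizes $c$ by \eqref{e:aut}. Suppose that a prime $r$ divides $|K:\gen c|$. Then $r$ is an odd divisor of $p-1$, so an element $y\in K$ of order $r$ lies outside $\gen c$. Now $Z\gen y$ is non-abelian, is centralized by $c$ and does not contain $c$, a contradiction. Hence $K=\gen c$. As $K$ is irreducible on $F/Z$, the group $F$ has no characteristic subgroup of order $p^2$, so it has exponent $p$. This is (3.2.2).
\end{proof}

\begin{lemma}\label{l:plane}
If $F\cong p\times p$ with $p$ odd, then $(2.3)$ or $(3.1.2)$ holds.
\end{lemma}

\begin{proof}
We have $G/F\le\GL_2(p)$ and $O_p(G/F)=1$. If $p$ divides $|G/F|$, then $G/F$ has two subgroups of order $p$, and these generate $SL_2(p)$. Then some involution $t$ inverts $F$, and $C_G(t)$ complements $F$ by the Frattini argument. An element of order $p$ in $C_G(t)$ fixes some $a\ne1$ in $F$, so it centralizes the dihedral group $\gen{a,t}$ without lying in it. This contradiction shows that $F$ has a complement $G_0$ of order prime to $p$. By Lemma~\ref{l:basic}(ii), $G$ is a Frobenius group.

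No non-trivial element of $G_0$ has eigenvalue $1$. So $-1$ is the only possible involution in $G_0$, and abelian subgroups of $G_0$ are cyclic, since they act faithfully on a common eigenline over $\GF(p^2)$. If $G_0$ is cyclic, we obtain (2.3) or (3.1.2.1).

Otherwise $G_0$ is non-abelian, hence irreducible, and by induction it is quaternion or listed in (2.1), (3.2.1) or (4.1). In (2.1), $|D:C_D(C)|=2$ by \eqref{e:aut}, so $D$ inverts $C$. This rules out (2.1.1), where $D$ would be generated by a non-central involution. In (4.1), with $F^*(G_0)\cong\SL_2(r)$, a subgroup of order $r$ has $|N:C|=(r-1)/2$ if $G_0=F^*(G_0)$, and $|N:C|=r-1$ if not. So \eqref{e:aut} forces $G_0\cong\SL_2(5)$.

Finally, a cyclic subgroup of order greater than $2$ that is inverted in $G_0$ has order dividing $p-1$ or $p+1$. Apply this to $C\times D_0$ in (2.1.2), to $C$ in (2.1.3), and to subgroups of orders $8$ and $5$ in $\SL_2(3)\udot2$ and $\SL_2(5)$. Since $p>3$ in the last case, we get all the arithmetic conditions in (3.1.2).
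\end{proof}

It remains to treat the case where $F$ is not nilpotent. We first show that it leads to a single configuration.

\begin{lemma}\label{l:reduce}
If $F$ is not nilpotent, then $\Gamma=F/Z(F)$ is a non-abelian simple group, and it has an involution $t$ and a cyclic subgroup $K\ni t$ such that
\begin{enumerate}
\item[$(*)$] $N=C_\Gamma(t)$ has odd index in $\Gamma$, $N$ is dihedral with $|N:K|=2$, and $K\cap K^g=1$ for all $g\notin N$.
\end{enumerate}
Moreover, one of the following holds:
\begin{enumerate}
\item[(a)] $Z(F)=1$ and $K$ is a $2$-group;
\item[(b)] $|Z(F)|=2$ and all subgroups of odd order in $\Gamma$ are cyclic.
\end{enumerate}
\end{lemma}

\begin{proof}
A component of $G$ is self-centralizing, so it equals $F$, and $F$ is quasisimple. Suppose that $|F|$ is odd, with least prime divisor $r$. By Lemma~\ref{l:basic}(i) every $r$-subgroup has two generators, so an automorphism of it of odd prime order $s\ne r$ has $s\mid r^2-1$, whence $s<r$. By (B), $F$ has a normal $r$-complement, which is absurd. Thus a Sylow $2$-subgroup $S$ of $F$ is non-trivial, and by (B) it is not cyclic.

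Suppose first that $S$ contains a four-group, and let $t\in Z(S)$ be an involution. Lemma~\ref{l:inv}(i) gives $C_F(t)=S$ and $Z(F)=1$. Assume that $S$ is semidihedral. Its involutions lie in a maximal subgroup $S_0$. If $x,x^g\in S$ have order greater than $2$, then $t$ is a power of both, so $g\in C_F(t)=S$ and $x^{-1}x^g\in S'\le S_0$. By (D), $S=S\cap F'\le S_0$, a contradiction. So $S$ is dihedral. Take a cyclic subgroup $K\ni t$ of index $2$ in $S$. If $K\cap K^g\ne1$, then $t^g=t$. Thus $(*)$ and (a) hold.

Suppose now that $S$ is quaternion. Since $F$ is not a Frobenius group, Lemma~\ref{l:inv}(ii) shows that it has a unique involution $z$. Subgroups of odd order are centralized by $z$, so they are cyclic. Also $Z(F)=Z(S)=\gen z$, because $S$ is self-centralizing. This gives (b).

Let $x\in F\setminus\gen z$ be any element with $\gen x$ normalized by $S$. The proper subgroup $N_F(\gen x)$ has quaternion Sylow $2$-subgroups, a non-trivial centre, and a cyclic normal subgroup of order greater than $2$. The only listed groups with these properties are dicyclic. So $N_F(\gen x)$ is dicyclic by induction, and $C_F(x)$ is cyclic of index $2$ in it.

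Apply this first to a normal subgroup $\gen y$ of order $4$ in $S$, and put $M=N_F(\gen y)$ and $A=C_F(y)$. It then applies to every $x\in A\setminus\gen z$, so $C_F(x)$ is cyclic. As it contains $y$, it equals $A$. Hence $A\cap A^g>\gen z$ implies $A=A^g$, and so $g\in M$. The images $t$, $K$ and $N$ of $y$, $A$ and $M$ in $\Gamma$ now satisfy $(*)$.
\end{proof}

We shall need the fact that a prime power $q=p^a$ of the form $2^n\pm1$, $n\ge2$, is a prime or $9$. Indeed, if $a>1$ is odd, then $q\mp1$ has the odd factor $(q\mp1)/(p\mp1)>1$. If $a$ is even, then $(p^{a/2}-1)(p^{a/2}+1)=2^n$, and so $q=9$.

\begin{proposition}\label{p:psl}
Let $\Gamma$ be a finite non-abelian simple group satisfying $(*)$, and put $k=|K|$. Suppose that $k$ is a power of $2$ or that all subgroups of odd order are cyclic. Then $\Gamma\cong\PSL_2(q)$ with $q=2k\pm1$.
\end{proposition}

\begin{proof}
Put $m=|\Gamma:N|$. By $(*)$, each non-trivial subgroup of $K$ has normalizer $N$. So $K$ has $m$ conjugates, its Sylow subgroups for odd primes dividing $k$ are Sylow subgroups of $\Gamma$, and $m$ is prime to $k$. All involutions are conjugate to $t$, since any other would act on the $2m$ cosets of $K$ without fixed points, and so as an odd permutation.

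\smallskip\noindent\emph{Step 1: the order of $\Gamma$.}
For a non-trivial linear character $\lambda$ of $K$, let $\theta_\lambda=(1_K-\lambda)^\Gamma$. By $(*)$, $\theta_\lambda$ equals $2-\lambda-\bar\lambda$ on $K$ and vanishes off the conjugates of $K$. Frobenius reciprocity gives
\[
(\theta_\lambda,1)=1,\qquad(\theta_\lambda,\theta_\mu)=2+(\lambda+\bar\lambda,\mu).
\]
Let $f(x)$ be the number of ordered pairs of involutions with product $x$. The class multiplication formula \cite[4.2.12]{Gor} reads $f=\frac{m}{2k}\sum_\chi\frac{\chi(t)^2}{\chi(1)}\chi$, summed over the irreducible characters. For $1\ne x\in K$, the involutions of such a pair invert $x$ and so lie in $N$. The pairs are therefore $(u,ux)$ with $u\in N\setminus K$, and $f(x)=k$. Hence $(f,\theta_\lambda)=(f|_K,1_K-\lambda)=k$, that is,
\begin{equation}\label{e:count}
\sum_\chi(\theta_\lambda,\chi)\frac{\chi(t)^2}{\chi(1)}=\frac{2k^2}{m}.
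\end{equation}
Recall that the $\chi(t)$ are integers with $\sum\chi(t)^2=2k$. Below, the letters $\alpha$ and $\beta$ denote non-trivial irreducible characters multiplied by a sign. Fix a faithful $\lambda$, so that $\theta_\lambda(1)=0$ and $\theta_\lambda(t)=4$.

If $k=2$, then $\theta_\lambda=1+\alpha_1+\alpha_2+\alpha_3$, and each $\alpha_i(t)$ must be $1$. So the $\alpha_i(1)$ are odd, of absolute value at least $3$, and have sum $-1$. Then \eqref{e:count} gives $8/m=1+\sum1/\alpha_i(1)>1/3$. Thus $|\Gamma|<96$, and the only non-abelian simple group this small is $\PSL_2(5)$.

Let $k\ge4$. Then $\theta_\lambda=1+\alpha+\beta$ with $\alpha(t)+\beta(t)=3$. We claim that, after interchanging $\alpha$ and $\beta$ if necessary, $\alpha(t)=1$ and $\beta(t)=2$. For $k=4$ this follows from $\alpha(t)^2+\beta(t)^2\le8$. For $k\ge6$, the character $\theta_{\lambda^2}$ has norm $3$ and $(\theta_\lambda,\theta_{\lambda^2})=2$, so we may write $\theta_{\lambda^2}=1+\alpha+\beta'$. Then $\beta'(1)=\beta(1)$, and \eqref{e:count} for $\lambda$ and $\lambda^2$ gives $\beta'(t)^2=\beta(t)^2$. As $\beta(t)-\beta'(t)=\theta_\lambda(t)-\theta_{\lambda^2}(t)=4$, the claim follows.

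Since $\alpha(t)=1$, we can write $\alpha(1)=2a+1$, and then $\beta(1)=-2(a+1)$. Now \eqref{e:count} becomes
\[
a^2m=k^2(2a+1)(a+1).
\]
Here $a$ is prime to $(2a+1)(a+1)$ and $m$ is prime to $k$, so $a=\epsilon k$ with $\epsilon=\pm1$. Put $q=2k+\epsilon$ and $h=k+\epsilon$. Then $k$, $q$ and $h$ are pairwise coprime, and
\[
m=qh,\qquad|\Gamma|=2kqh=\tfrac12q(q^2-1),\qquad|\alpha(1)|=q,\qquad|\beta(1)|=2h.
\]

\smallskip\noindent\emph{Step 2: a doubly transitive action.}
An element whose order is not prime to $k$ has a non-trivial power in a conjugate of $K$. It then lies in a conjugate of $N$, and so in a conjugate of $K$. Any other element $x$ has order dividing $qh$, and $1+\alpha(x)+\beta(x)=0$. By (G), its order cannot share a prime with both $q$ and $h$. Thus every element has order dividing $k$, $q$ or $h$.

Consequently, if $x\ne1$ has order dividing $q$, then $|C_\Gamma(x)|$ divides $q$, and similarly for $h$. The numbers of non-trivial elements of these two kinds therefore have the form $2kh\,i$ and $2kq\,j$, and
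\[
2k(hi+qj)=|\Gamma|-1-m(k-1)=qh(k+1)-1.
\]
One solution is $(i,j)=(2,(h-1)/2)$, because $4kh=q^2-1$ and $q=k+h$. Every other integer solution differs from it by a multiple of $(q,-h)$, and so has a negative entry. Hence exactly $2|\Gamma|/q=q^2-1$ non-trivial elements have order dividing $q$. Each conjugacy class among them has size an odd multiple of $|\Gamma|/q$. So there are two such classes, and their centralizers have order $q$.

If $q$ had distinct prime divisors $p$ and $r$, we would therefore find elements of three orders $p$, $r$ and $pr$. So $q$ is a power of a prime $p$. A Sylow $p$-subgroup $Q$ is abelian, since by hypothesis it is cyclic or $q\in\{p,9\}$. It is thus the centralizer of each of its non-trivial elements. Hence its conjugates intersect trivially, and there are $(q^2-1)/(q-1)=q+1$ of them. The group $\Gamma$ acts faithfully on these $q+1$ points, and $Q$ fixes one point, $\infty$, and is regular on the others. So $\Gamma$ is doubly transitive. The stabilizer $T$ of $\infty$ and a second point $0$ has order $(q-1)/2$ and acts fixed point freely on $Q$.

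\smallskip\noindent\emph{Step 3: identification.}
By double transitivity some involution $w$ interchanges $0$ and $\infty$, and we claim that it inverts $T$. If $\epsilon=-1$, then $|T|=k-1$ is prime to $|C_\Gamma(w)|$, so $w$ acts fixed point freely on $T$ and inverts it. If $\epsilon=1$, then $|T|=k$. Any involution of $T$ inverts $Q$, so there is only one, and we may take it to be $t$. Then $T=K$ and $w\in N\setminus K$, and the claim follows.

So $T$ is abelian. It is irreducible on $Q$, as a proper non-trivial invariant subgroup would have order $(q+1)/2$. By Schur's lemma we may identify the points with $\GF(q)\cup\{\infty\}$ in such a way that $QT$ consists of the maps $x\mapsto ax+b$ with $a$ a non-zero square. Any point other than $0$ and $\infty$ may be labelled $1$. Since $w$ inverts $T$, there are constants $c_1$ and $c_2$ with $w(x)=c_1/x$ on non-zero squares and $w(x)=c_2/x$ on non-squares. As $\Gamma=\gen{QT,w}$ has the order of $\PSL_2(q)$, it suffices to show that $c_1=c_2$ and $-c_1$ is a square.

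Let $\epsilon=-1$, so that $-1$ is a non-square. Then $|QT|$ is odd, so $w$ fixes no point. If $c_1$ were a square, one of its square roots would be a square and would be fixed by $w$. So $c_1$ is a non-square, and $w^2=1$ gives $c_1=c_2$.

Let $\epsilon=1$, so that $-1$ is a square. Being conjugate to $t$, the involution $w$ fixes a point, which we label $1$. Then $c_1=1$. The involution $v\colon x\mapsto1-x$ lies in $QT$, and $wv$ permutes $0,1,\infty$ cyclically. So $(wv)^3$ fixes these three points and is trivial, whence $w(vwv)=vw$. The number of non-squares is prime to $p$, so they are not closed under $x\mapsto x-1$. Choose a non-square $x$ with $x-1$ a square. Then $vwv(x)=x/(x-1)$ is a non-square, and evaluating $w(vwv)=vw$ at $x$ gives $c_2(x-1)/x=1-c_2/x$. Hence $c_2=1$.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{t:finite}$]
By Lemmas~\ref{l:examples}, \ref{l:basic} and \ref{l:cyclic}--\ref{l:plane}, it only remains to show that (4) holds when $F$ is not nilpotent. In that case $F/Z(F)\cong\PSL_2(q)$ with $q=2k\pm1\ge5$, by Lemma~\ref{l:reduce} and Proposition~\ref{p:psl}, and $G/Z(F)$ embeds in $\Aut(F)$.

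In case (a) of Lemma~\ref{l:reduce}, $q$ is $9$ or a Fermat or Mersenne prime. By Lemma~\ref{l:inv}(i), every element of even order in $G$ is a $2$-element. So $G$ contains neither $\Sym(6)$ nor $\PGL_2(q)$, the latter having elements of orders $q-1$ and $q+1$. By (H), $G=F$ or $G\cong\Mat(10)$, which is (4.2).

In case (b), subgroups of odd order are cyclic, so $q$ is a prime $p$. The Frobenius subgroup of order $p(p-1)/2$ in $\PSL_2(p)$ then shows that $p-1$ is a power of $2$. By (H), $F\cong\SL_2(p)$ and $|G:F|\le2$. As $G$ has a central involution, it contains no four-group, by Lemma~\ref{l:inv}(i). Its Sylow $2$-subgroups are therefore quaternion, which is (4.1).
\end{proof}

\section{Infinite locally finite $\X$-groups}

The automorphism group of the Pr\"ufer group $\Z_{p^\infty}$ is the group of $p$-adic units. Its torsion subgroup $U_p$ is $\{\pm1\}$ for $p=2$. For odd $p$ it is cyclic of order $p-1$ and acts fixed point freely. The following lemma takes the place of \v Sunkov's theorem.

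\begin{lemma}\label{l:metabelian}
An infinite locally finite $\X$-group is metabelian.
\end{lemma}

\begin{proof}
Otherwise it contains an infinite chain $H_1<H_2<\cdots$ of finite subgroups that are not metabelian. For a given odd prime $p$, only finitely many groups in Theorem~\ref{t:finite} contain $p\times p$, so no $H_i$ contains it. By that theorem, for all large $i$ the group $H_i/Z(H_i)$ is $\PSL_2(p_i)$ or $\PGL_2(p_i)$ for a prime $p_i$, and $|Z(H_i)|\le2$. Choose $i<j$ with $7\le p_i<p_j$. An element of order $p_i$ is conjugate in $H_i$ to at least $(p_i-1)/2\ge3$ of its powers. Its image in $\PGL_2(p_j)$ is conjugate to at most two of its powers, a contradiction.
\end{proof}

\begin{theorem}\label{t:infinite}
The infinite locally finite $\X$-groups are precisely the following, where $A\cong\Z_{p^\infty}$ for a prime $p$:
\begin{enumerate}
\item[(i)] $A$;
\item[(ii)] $A\gen y$, where $p=2$, and $y$ inverts $A$, has order $2$ or $4$, and satisfies $y^2\in A$;
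\item[(iii)] $A\rtimes D$, where $p$ is odd and $1\ne D\le U_p$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $G$ be an infinite locally finite $\X$-group. By Lemma~\ref{l:metabelian}, some maximal abelian subgroup $A$ contains $G'$. It is normal and self-centralizing, so $G/A\le\Aut(A)$ and $A$ is infinite. Its proper subgroups are cyclic, hence finite, so $A\cong\Z_{p^\infty}$ for some $p$ and $G/A\le U_p$. Suppose that $G\ne A$. If $p$ is odd, a $p'$-element generating $G$ modulo $A$ gives (iii). If $p=2$, any $y\notin A$ inverts $A$. It both fixes and inverts $y^2\in A$, so $y^4=1$ and (ii) holds.

Conversely, $A$ is an $\X$-group because its proper subgroups are cyclic. In (ii) the centre is generated by the involution of $A$, which lies in every non-cyclic subgroup, and the centralizer of a non-central element is $A$ or has order $4$. In (iii) the centre is trivial, and the centralizer of a non-trivial element is $A$ or embeds in $D$. Lemma~\ref{l:crit} applies in both cases.
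\end{proof}

\end{document}
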